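\documentclass[11pt,aps,prd,onecolumn,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Reconstruction of codimension-$1$ warped thick braneworlds from the corrections to Newton's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we show that the weak field of a point mass, observed on a thick brane, determines the five-dimensional model. We treat walls generated by one canonical scalar field, symmetric or not. We obtain the two static potentials on the brane, including the scalar Kaluza-Klein modes, and give a recursion for their singular short-distance terms to all orders. We prove that these terms fix the Taylor series of the warp factor up to reflection, with no genericity condition. For analytic models, the whole geometry and the bulk scalar potential are therefore unique. The gravitons alone are not enough: we construct a continuous family of inequivalent branes with exactly the same graviton correction. For the asymmetric hybrid brane and the compact brane we give the leading corrections in closed form and show how they reveal the model parameters. In particular, the compact brane does have massive states.
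\end{abstract}

\maketitle

\section{Introduction}

A warped extra dimension of infinite extent is compatible with four-dimensional gravity, as shown by Randall and Sundrum \cite{RS2}. Their thin brane can be replaced by a smooth domain wall of a scalar field \cite{DeWolfe,Gremm,Csaki}, and every choice of scalar potential then gives a different thick brane. In all these models, the Kaluza-Klein (KK) modes modify Newton's law. It is natural to ask how much of the bulk theory is recorded in this modification.

The usual approach goes from the model to the potential. The long-distance power law follows from the asymptotic geometry \cite{Csaki}, and particular walls are treated numerically \cite{BGL}. Veras and Almeida \cite{VA} computed the graviton correction in a finite box for the asymmetric hybrid brane \cite{Hybrid} and the compact brane \cite{Compact}. They proposed such corrections as a tool for selecting among models. Recently, Zhong, Sui and Yang \cite{ZSY} compared three benchmark spectra and found that two of them can be nearly degenerate over a finite range of distances. These works keep only the tensor modes. The scalar modes of thick branes were studied in Refs.~\cite{Giovannini,KKS}, and the force they mediate between scalar charges in Ref.~\cite{STZ}. For thin branes, the role of the scalar sector in recovering Einstein gravity is known from Refs.~\cite{GT,TM}.

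In the opposite direction, flat-space kink models have been reconstructed from their excitation spectra \cite{BY,Vachaspati}. For a reflection-symmetric brane, the graviton propagator gives a half-line Weyl function, which determines the Schr\"odinger potential by the Borg-Marchenko theorem \cite{Gesztesy}. For an asymmetric brane, it gives only the sum of two Weyl functions. The classical remedy is a second boundary condition for the same operator \cite{GS}, which an observer on the brane cannot impose.

In this work, we show that the scalar modes supply the missing information. Our main result is that \textit{the two static potentials of a point mass, known on any interval of distances, determine an analytic thick brane and its bulk scalar potential up to reflections and a shift of the field}. To our knowledge, no such result was available for asymmetric branes. We recover Taylor coefficients from spectral asymptotics, a strategy used by Colin de Verdi\`ere and Guillemin \cite{CdVG} for semiclassical wells with a non-zero cubic term. Here no condition of that kind is needed, because all the relevant coefficients turn out to have the same sign.

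The plan of the paper is the following. In Sec.~\ref{S2}, we derive the potentials and their short-distance expansion. Secs.~\ref{S3} and \ref{S4} treat the hybrid and compact branes, and Sec.~\ref{S5} presents branes with identical graviton corrections. The reconstruction theorem is proved in Sec.~\ref{S6}. We discuss its scope in Sec.~\ref{S7} and conclude in Sec.~\ref{S8}.

\section{Thick brane models and metric fluctuations}
\label{S2}

We use the signature $(-,+,+,+,+)$, set $\kappa^2=8\pi G_5$, and take
\begin{equation}
S=\int d^5x\sqrt{-g}\left[\frac{R}{2\kappa^2}-\frac12(\partial\phi)^2-V(\phi)\right],\qquad ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 .
\end{equation}
With primes for $y$-derivatives, the background equations are
\begin{equation}
\phi''+4A'\phi'=V_\phi,\qquad \epsilon\equiv-A''=\frac{\kappa^2}{3}\phi'^2,\qquad 6A'^2=\kappa^2\left(\frac12\phi'^2-V\right).
\label{bg}
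\end{equation}
Let $dz=e^{-A}dy$, let dots denote $z$-derivatives, and put $u=e^{-A}$. Then $A'=-\dot u$, $\epsilon=u\ddot u$, and
\begin{equation}
\kappa^2\dot\phi^2=\frac{3\ddot u}{u},\qquad \kappa^2V=\frac32u\ddot u-6\dot u^2 .
\label{lag}
\end{equation}

By a \textit{thick brane} we mean a smooth solution, defined for all real $z$, with $\phi'\neq0$ and with a maximum of the warp factor, which we place at $y=z=0$. Equivalently, it is a smooth function on the line with
\begin{equation}
u(0)=1,\qquad \dot u(0)=0,\qquad \ddot u>0 .
\label{class}
\end{equation}
Each such function defines a model through Eq.~\eqref{lag}. The class contains the asymptotically $AdS_5$ kinks and also walls with a mass gap. Since $u$ grows at least linearly, $L=\int u^{-3}dz$ is finite and gravity is localized. We call the brane \textit{analytic} if $u$ is real analytic, which is the case whenever $V$ is.

The derivatives $u_n=u^{(n)}(0)$ will be our unknowns. From $\ddot u=\epsilon/u$,
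\begin{equation}
u_2=\epsilon(0),\qquad u_3=\epsilon'(0),\qquad u_4=\epsilon''(0)-\epsilon(0)^2 .
\label{u234}
\end{equation}

\subsection{Graviton and scalar spectra}

As in Refs.~\cite{Csaki,VA}, matter is placed at $y=0$. Its stress tensor is $T_{\mu\nu}(x)\delta(y)$, with $\partial^\mu T_{\mu\nu}=0$ and trace $T$. Because $A'(0)=0$, this source is conserved in five dimensions. For the same reason, a displacement of the surface $y=0$ does not change its induced metric at first order. That metric is therefore the observable.

In Gaussian normal gauge we write $\phi\to\phi+\chi$ and
\begin{equation}
ds^2=e^{2A}\left[(1+2\zeta)\eta_{\mu\nu}+2\partial_\mu\partial_\nu B+h_{\mu\nu}\right]dx^\mu dx^\nu+dy^2,
\end{equation}
with $h_{\mu\nu}$ transverse and traceless. Vector modes are not sourced. The slices of constant $y$ have
\begin{equation}
K^\mu{}_\nu=(A'+\zeta')\delta^\mu_\nu+\partial^\mu\partial_\nu B'+\tfrac12h'^\mu{}_\nu,\qquad R^{(4)}_{\mu\nu}=-2\partial_\mu\partial_\nu\zeta-\eta_{\mu\nu}\Box\zeta-\tfrac12\Box h_{\mu\nu}.
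\end{equation}
The $\mu\nu$ Einstein equations read
\begin{equation}
R^{(4)\mu}{}_\nu-\partial_yK^\mu{}_\nu-KK^\mu{}_\nu=\kappa^2\left[\tfrac23V\delta^\mu_\nu+\left(T^\mu{}_\nu-\tfrac13T\delta^\mu_\nu\right)\delta(y)\right].
\end{equation}
Define $T^{TT}_{\mu\nu}=T_{\mu\nu}-\frac13(\eta_{\mu\nu}-\partial_\mu\partial_\nu\Box^{-1})T$. The transverse-traceless and $\partial_\mu\partial_\nu$ parts give
\begin{align}
-(e^{4A}h'_{\mu\nu})'-e^{2A}\Box h_{\mu\nu}&=2\kappa^2T^{TT}_{\mu\nu}\,\delta(y),\label{ten}\\
(e^{4A}B')'+2e^{2A}\zeta&=\frac{\kappa^2}{3}\Box^{-1}T\,\delta(y).\label{Beq}
\end{align}
The $\mu y$ and $yy$ constraints, simplified with Eq.~\eqref{bg}, are
\begin{equation}
\zeta'=-\epsilon\,\frac{\chi}{\phi'},\qquad \Box\left(e^{-2A}\zeta+A'B'\right)=\epsilon\left(\frac{\chi}{\phi'}\right)'.
\label{con}
\end{equation}
The remaining equations follow from the Bianchi identity.

Consider the gauge-invariant variable $F=e^{2A}\zeta+A'e^{4A}B'$, which satisfies $F(0)=\zeta(0)$. Eq.~\eqref{Beq} and the first constraint give $-e^{-2A}F'/\epsilon=\chi/\phi'+e^{2A}B'$. Differentiating, and using Eq.~\eqref{Beq} and the second constraint, we find
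\begin{equation}
-\left(\frac{e^{-2A}}{\epsilon}F'\right)'+2e^{-2A}F-\frac{e^{-4A}}{\epsilon}\Box F=\frac{\kappa^2}{3}\Box^{-1}T\,\delta(y).
\label{sca}
\end{equation}
The left-hand side is the known scalar operator of Refs.~\cite{TM,CGK,KKS}.

For static sources, $\Box=-k^2$. In the coordinate $z$, both Eq.~\eqref{ten} and Eq.~\eqref{sca} reduce to
\begin{equation}
-\frac{d}{dz}\left(\rho\dot f\right)+\rho\,(k^2+q)f=\delta(z),\qquad
(\rho,q)=\begin{cases}(u^{-3},\,0)&\text{tensor},\\ (u^2/\ddot u,\ 2\ddot u/u)&\text{scalar}.\end{cases}
\label{SL}
\end{equation}
We take the normalizable solution, $\int\rho f^2dz<\infty$, and denote $f(0)$ by $G_T(k)$ and $G_S(k)$ in the two cases.

The substitution $f\to\sqrt\rho f$ turns Eq.~\eqref{SL} into a non-negative Schr\"odinger operator on the line. Such an operator is essentially self-adjoint \cite{Hartman}. Hence $f$ is unique, it is the limit of the Dirichlet solutions on growing intervals, and
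\begin{equation}
G_{T,S}(k)=\int\frac{d\sigma_{T,S}(m)}{k^2+m^2}
\label{spec}
\end{equation}
with positive measures $\sigma_{T,S}$ on $m\ge0$. The constant zero mode gives $\sigma_T$ the weight $1/L$ at $m=0$.

\subsection{The two static potentials}

Up to a four-dimensional coordinate transformation, the induced metric is perturbed by
\begin{equation}
2\kappa^2G_T\left(T_{\mu\nu}-\tfrac13\eta_{\mu\nu}T\right)-\frac{2\kappa^2}{3}\frac{G_S}{k^2}\,\eta_{\mu\nu}T .
\end{equation}
For a point mass $M$ we write it as $-(1+2\Phi)dt^2+(1-2\Psi)d\mathbf{x}^2$. In momentum space,
\begin{equation}
\hat\Phi=-\frac{\kappa^2M}{3}\left(2G_T-\frac{G_S}{k^2}\right),\qquad \hat\Psi=-\frac{\kappa^2M}{3}\left(G_T+\frac{G_S}{k^2}\right).
\label{pot}
\end{equation}
Slow bodies feel the Newtonian potential $\Phi$. Light feels $\Phi+\Psi$, which contains only the gravitons.

To pass to position space we need $G_S$ at $k\to0$. Let $I_+=\int_z^\infty u^{-3}dz$ and $I_-=\int_{-\infty}^zu^{-3}dz$. At $k=0$, the homogeneous scalar equation is solved by $\dot u$ and by
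\begin{equation}
F_\pm=u^{-2}\mp2\dot uI_\pm,\qquad \rho\dot F_\pm=\mp2u^2I_\pm .
\end{equation}
Convexity of $u$ gives $0<F_\pm\le u^{-2}$ for $\pm z\geq0$, whereas $\dot u$ does not decay. The only solution of Eq.~\eqref{SL} that decays at both ends is thus $f_0=F_\pm/2L$ for $\pm z\ge0$.

By the maximum principle, the solutions for $k>0$ lie between $0$ and $f_0$ and increase as $k\downarrow0$. Their limit is a decaying solution, so it equals $f_0$. Therefore $G_S(0)=1/2L$, and $d\nu=2L\,d\sigma_S/m^2$ has total weight one. Let $\mu$ be the restriction of $L\sigma_T$ to $m>0$, and let $G_N=G_5/L$. Eq.~\eqref{pot} becomes
\begin{equation}
\begin{split}
\Phi(r)&=-\frac{G_NM}{r}\left[1+\frac43\int e^{-mr}d\mu+\frac13\int e^{-mr}d\nu\right],\\
\Psi(r)&=-\frac{G_NM}{r}\left[1+\frac23\int e^{-mr}d\mu-\frac13\int e^{-mr}d\nu\right].
\end{split}
\label{yuk}
\end{equation}
Einstein gravity is recovered at large $r$, as it should be. We shall use that both potentials are analytic for $r>0$.

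\subsection{Short-distance expansion}

We use the standard Riccati method for resolvent expansions \cite{GD}. Let $f_\pm$ be the homogeneous solutions of Eq.~\eqref{SL} that are normalizable at $\pm\infty$, and let $\mathcal M_\pm=\mp\dot f_\pm/f_\pm$. Then
\begin{equation}
\frac1G=\rho(0)\left[\mathcal M_+(0)+\mathcal M_-(0)\right],\qquad \dot{\mathcal M}_+=\mathcal M_+^2-\frac{\dot\rho}{\rho}\mathcal M_+-k^2-q .
\label{weyl}
\end{equation}
With $\mathcal M_+=ke^X$, the second equation reads
\begin{equation}
2k\sinh X=\dot X+\frac{\dot\rho}{\rho}+\frac qk\,e^{-X}.
\label{ric}
\end{equation}
It has a unique formal solution $X=\sum_{n\ge1}X_n(z)(2k)^{-n}$, which begins with $X_1=\dot\rho/\rho$ and $X_2=\dot X_1+2q$. Each $X_n$ is a polynomial in $\dot\rho/\rho$, $q$ and their derivatives. For $q=0$, the left-hand side of Eq.~\eqref{ric} has no quadratic term, so
\begin{equation}
X_n=(\ln\rho)^{(n)}+\text{terms at least cubic in lower derivatives of }\ln\rho .
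\label{cubic}
\end{equation}

This series is the true asymptotic expansion. Indeed, $\rho\mathcal M_+$ at a point $z$ is the minimum of $\int_z^\infty\rho[\dot f^2+(k^2+q)f^2]$ with $f(z)=1$. Hence $\mathcal M_+>0$ and $\mathcal M_+(1)=O(k^2)$. Let $\mathcal M_N$ be obtained by truncating $X$ at order $N$. On $0\le z\le1$, the difference $D=\mathcal M_+-\mathcal M_N$ obeys
\begin{equation}
\dot D=\left(\mathcal M_++\mathcal M_N-\dot\rho/\rho\right)D+O(k^{1-N}).
\end{equation}
The bracket exceeds $k/2$ for large $k$. Integrating from $1$ to $0$ gives $D(0)=O(k^{-N})$.

The function $-\mathcal M_-$ solves the same Riccati equation, so the series of $\mathcal M_-$ is $ke^{X(-k)}$. If $X_e$ and $X_o$ are the parts of $X(z=0)$ even and odd in $k$, we obtain
\begin{equation}
2k\,\rho(0)\,G\simeq\frac{e^{-X_e}}{\cosh X_o}.
\label{master}
\end{equation}
We define the coefficients $t_n$ and $s_n$ by
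\begin{equation}
2kG_T\simeq1+\sum_{n\ge1}\frac{t_n}{k^{2n}},\qquad \frac{2G_S}{k}\simeq\sum_{n\ge1}\frac{s_n}{k^{2n}} .
\label{ts}
\end{equation}

A tail $k^{-2n-1}$ with $n\geq1$ has a three-dimensional Fourier transform with singular part $(-1)^nr^{2n-2}\ln r/[2\pi^2(2n-1)!]$. The transform of the remainder becomes smoother at each order. Up to regular series in $r^2$, we therefore have
\begin{equation}
\begin{split}
\Phi(r)&\simeq-\frac{2G_5M}{3\pi}\left[\frac2{r^2}+\ln r\sum_{n\ge1}\frac{(-1)^n(2t_n-s_n)}{(2n-1)!}r^{2n-2}\right],\\
\Psi(r)&\simeq-\frac{2G_5M}{3\pi}\left[\frac1{r^2}+\ln r\sum_{n\ge1}\frac{(-1)^n(t_n+s_n)}{(2n-1)!}r^{2n-2}\right].
\end{split}
\label{short}
\end{equation}
Thus $G_5$, $t_n$ and $s_n$ can all be read from the singular terms at $r\to0$.

We need three properties of these coefficients. Write $\ddot u=u_2[1+\eta(z)]$, so that $\eta(0)=0$ and $\eta_i\equiv\eta^{(i)}(0)=u_{i+2}/u_2$. Assign weight $j$ to $u_j$ and weight $i$ to $\eta_i$.

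\begin{itemize}
\item[(P1)] $t_n$ is a polynomial in $u_2,\dots,u_{2n}$, homogeneous of weight $2n$. The coefficient of $u_{2n}$ is $3\cdot4^{-n}$.
\item[(P2)] $s_1=u_2$. For $n\geq2$, $s_n/u_2$ is a polynomial in $u_2,\eta_1,\dots,\eta_{2n-2}$, homogeneous of weight $2n-2$. The coefficient of $\eta_{2n-2}$ is $4^{1-n}$.
\item[(P3)] For odd $i,j$ with $i+j=2n-2$, the coefficient of $\eta_i\eta_j$ in $s_n/u_2$ is $-4^{1-n}\left[\binom{i+j}{i}+1\right]$, halved if $i=j$. In particular, it never vanishes.
\end{itemize}

Homogeneity follows in both sectors by rescaling $z$ and $1/k$ together. For the tensor, $\ln\rho=-3\ln u$, and (P1) follows from Eqs.~\eqref{cubic} and \eqref{master}. For the scalar, $\rho(0)=1/u_2$ and
\begin{equation}
\frac{\dot\rho}{\rho}=\frac{2\dot u}{u}-\frac{\dot\eta}{1+\eta},\qquad q=\frac{2u_2(1+\eta)}{u}.
\end{equation}
All derivatives of these functions at $z=0$ are polynomials in $u_2$ and the $\eta_i$, hence so is $s_n/u_2$.

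The monomials free of $u_2$ are found by setting $u_2=0$ in these polynomials. This amounts to taking $q=0$ and $\ln\rho=-\ln(1+\eta)$. By Eq.~\eqref{cubic},
\begin{equation}
X_n(0)=-\eta_n+\frac12\sum_{i+j=n}\binom ni\eta_i\eta_j+O(\eta^3).
\end{equation}
The linear term of Eq.~\eqref{master} then gives (P2). When only the odd $\eta_i$ are kept, $X_e$ is quadratic, and
\begin{equation}
\frac{e^{-X_e}}{\cosh X_o}=1-X_e-\frac12X_o^2+\dots=1-\frac12\sum_{i,j\ \mathrm{odd}}\left[\binom{i+j}{i}+1\right]\frac{\eta_i\eta_j}{(2k)^{i+j}}+O(\eta^3).
\end{equation}
This proves (P3).

For the lowest orders, the tensor has $X_1=0$, $X_2=-3u_2$ and $X_4=-3u_4+9u_2^2$ at $z=0$. The scalar has $X_1=-\eta_1$ and $X_2=6u_2-\eta_2+\eta_1^2$. Hence
\begin{equation}
t_1=\frac34u_2,\qquad s_1=u_2,\qquad t_2=\frac3{16}u_4-\frac9{32}u_2^2,\qquad s_2=\frac14u_4-\frac32u_2^2-\frac{3u_3^2}{8u_2}.
\label{low}
\end{equation}
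Two combinations will be useful:
\begin{equation}
\mathcal R=\frac{2t_2-s_2}{(2t_1-s_1)^2},\qquad a_n=\frac43t_n-s_n .
\end{equation}
The number $\mathcal R$ is dimensionless and requires only the Newtonian potential. In $a_n$, the highest derivative $u_{2n}$ cancels. For $n\ge3$, weight counting and (P3) give
\begin{equation}
a_n=\frac{2n-1}{4^{n-1}}\,\frac{u_3}{u_2}\,u_{2n-1}+\text{a function of }u_2,\dots,u_{2n-2}.
\label{an}
\end{equation}

\section{Model I: The asymmetric hybrid brane}
\label{S3}

In this section and the next we set $\kappa^2=2$, as in Ref.~\cite{VA}. The hybrid brane \cite{Hybrid} is defined by
\begin{equation}
\phi'=(1-\phi)(1+\phi^p),\qquad \phi(0)=0,\qquad A'(0)=0,
\end{equation}
with $p$ an odd positive integer. For $p=1$, the $\phi^4$ brane, $\phi'^2=1-2y^2+\dots$. For $p\ge3$, $\phi'^2=1-2y+2y^2+\dots$. Eqs.~\eqref{u234} and \eqref{low} give $u_2=2/3$ for all $p$, and
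\begin{equation}
\begin{array}{c|ccccc}
 & u_3 & u_4 & t_2 & s_2 & \mathcal R\\ \hline
p=1 & 0 & -28/9 & -17/24 & -13/9 & 1/4\\
p\ge3 & -4/3 & 20/9 & 7/24 & -10/9 & 61/4
\end{array}
\end{equation}
The singular part of the Newtonian potential is therefore
\begin{equation}
\Phi(r)\simeq-\frac{2G_5M}{3\pi}\left[\frac2{r^2}-\frac13\ln r+\frac{\mathcal R}{54}\,r^2\ln r+\dots\right].
\end{equation}
At short distances, the hybrid brane has the same two leading singular terms as the $\phi^4$ brane. Its third term is $61$ times larger.

The exponent $p$ also appears at a finite order. Compare the model $p\ge3$ with any model of larger exponent. Their functions $\phi'$ first differ by $y^p$, so their derivatives $u_j$ first differ at $j=p+2$, by $\frac43\,p!$. All $t_n$ and $s_n$ with $2n\le p+1$ then agree. By Eq.~\eqref{an}, at $n=(p+3)/2$ the coefficient $a_n$ of the model $p$ is lower by
\begin{equation}
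\frac43\,\frac{(p+2)\,p!}{2^p}.
\end{equation}

\section{Model II: The compact brane}
\label{S4}

The compact brane \cite{Compact} has the kink
\begin{equation}
\sn(\phi,\lambda)=\tanh by,\qquad b=\frac1{2(1-\lambda)},\qquad 0\le\lambda<1,
\end{equation}
where $\dn^2=1-\lambda\sn^2$ and $A'(0)=0$. The sine-Gordon brane is the case $\lambda=0$. Since $\phi'=b\,\cn\phi/\dn\phi$,
\begin{equation}
\epsilon=\frac{2b^2}{3}\,\frac{1-\tanh^2by}{1-\lambda\tanh^2by},\qquad u_2=\frac{2b^2}3,\qquad u_3=0,\qquad u_4=(3\lambda-4)u_2^2 .
\end{equation}
Eqs.~\eqref{short} and \eqref{low} yield
\begin{equation}
\Phi(r)\simeq-\frac{2G_5M}{3\pi}\left[\frac2{r^2}-\frac{b^2}{3}\ln r+\frac{(6\lambda+7)b^4}{216}\,r^2\ln r+\dots\right],\qquad \mathcal R=\frac{6\lambda+7}{4}.
\end{equation}
The parameter $\lambda$ is thus fixed by $\mathcal R$, whatever the overall length scale. The range $7/4\le\mathcal R<13/4$ does not contain the values found in Sec.~\ref{S3}. A single number therefore separates the four models of Ref.~\cite{VA}.

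It was concluded in Ref.~\cite{VA} that the compact brane supports only the massless state and gives no correction. This cannot hold for any $\lambda<1$. Without massive gravitons we would have $G_T=1/(Lk^2)$, whereas Eq.~\eqref{ts} gives $2kG_T\to1$. In fact, $\int d\mu=\infty$ for every thick brane. The levels in a box of fixed size in $y$ become exponentially small at large bulk curvature, but this reflects the cut-off and not an absence of states.

\section{Model III: Branes with identical graviton corrections}
\label{S5}

We now show that $G_T$ does not identify the brane. The construction is a finite-dimensional form of Marchenko's parametrization of reflectionless potentials \cite{HMR}, and we verify it directly.

Let $0\le\theta<1/2$. Choose a real symmetric $4\times4$ matrix $J$ with eigenvalues $\tau_i$, whose normalized eigenvectors have squared first components $w_i$, where
\begin{equation}
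\tau=(1,-1,2,-2),\qquad w=\tfrac14(1+2\theta,\ 1-2\theta,\ 1-\theta,\ 1+\theta).
\end{equation}
The moments $\sum w_i\tau_i^n$ for $n=1,2,3$ are $0$, $5/2$ and $-3\theta$. Hence
\begin{equation}
J=\begin{pmatrix}0&c_0^{\top}\\ c_0&C_0\end{pmatrix},\qquad |c_0|^2=\frac52,\qquad c_0^{\top}C_0c_0=-3\theta .
\end{equation}
Starting from $c_0$ and $C_0$ at $z=0$, solve
\begin{equation}
\dot c=Cc,\qquad \dot C=-cc^{\top}.
\label{flow}
\end{equation}
The matrix $C^2+cc^{\top}$ is conserved and equals the lower block of $J^2$. Thus $\|C\|\le2$ and $|c|^2\le4$, and the solution is analytic on the whole line.

Define the warp factor by
\begin{equation}
u=Y^{2/3},\qquad \ddot Y=(16-2|c|^2)\,Y,\qquad Y(0)=1,\quad \dot Y(0)=0 .
\end{equation}
Since $8\le\ddot Y/Y\le16$, we have $Y\ge1$ and $|\dot Y/Y|\le4$. It follows that
\begin{equation}
\frac{\ddot u}{u}=\frac23\frac{\ddot Y}{Y}-\frac29\frac{\dot Y^2}{Y^2}\ge\frac{16}9 .
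\end{equation}
So $u$ is an analytic thick brane, generated by a real canonical scalar through Eq.~\eqref{lag}. It has $u_2=22/3$ and $u_3=8\theta$. Different values of $\theta$ therefore give inequivalent geometries.

To compute $G_T$, put $\omega=\sqrt{k^2+16}$ and $N(z,\omega)=\omega-c^{\top}(\omega-C)^{-1}c$. Eq.~\eqref{flow} gives $\dot N=N^2-\omega^2+2|c|^2$. Hence the functions $Z_\pm=\exp[-\int_0^zN(z',\pm\omega)dz']$ solve
\begin{equation}
\ddot Z=(k^2+16-2|c|^2)Z .
\end{equation}
They decay exponentially at $\pm\infty$, because $\pm N(z,\pm\omega)\ge2$.

The Wronskians $f_\pm=Y\dot Z_\pm-\dot YZ_\pm$ satisfy $\dot f_\pm=k^2YZ_\pm$. They therefore solve the tensor equation, in which $\rho=Y^{-2}$, and they are normalizable at $\pm\infty$. The quantity $1/N(0,\omega)$ is the upper-left entry of $(\omega-J)^{-1}$, so
\begin{equation}
\mathcal M_\pm(0)=\pm\frac{k^2}{N(0,\pm\omega)}=k^2\sum_i\frac{w_i}{\omega\mp\tau_i}.
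\end{equation}
The parameter $\theta$ cancels in the sum, and Eq.~\eqref{weyl} gives
\begin{equation}
\frac1{G_T}=k^2\sqrt{k^2+16}\left(\frac1{k^2+15}+\frac1{k^2+12}\right).
\end{equation}

All these branes have the same ratio $G_N/G_5$, the same graviton correction at every distance, and the same light deflection. Their graviton spectrum is gapped, as for P\"oschl-Teller branes, so they are not asymptotically $AdS_5$. The scalar modes do distinguish them. By Eq.~\eqref{low}, the Newtonian coefficient $2t_2-s_2$ exceeds its $\theta=0$ value by $36\theta^2/11$.

\section{Analytical results}
\label{S6}

We can now prove that the two sectors together leave no degeneracy.

\medskip
\noindent\textbf{Theorem.} \textit{Let $u$ and $\tilde u$ be thick branes in the sense of Eq.~\eqref{class}. If they have the same coefficients $t_n$ and $s_n$ for all $n$, then the Taylor series of $\tilde u(z)$ at $z=0$ is that of $u(z)$ or that of $u(-z)$.}

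\textit{In particular, suppose that both branes are analytic and that a given point mass produces the same $\Phi(r)$ and $\Psi(r)$ on some open interval of $r$. Then they have the same $G_5$, and $\tilde u(z)=u(\pm z)$ on the whole line. Their scalar potentials agree on the range of the kink, up to $\phi\to\pm\phi+\mathrm{const}$.}
\medskip

From $s_1$ we have $\tilde u_2=u_2$. If all odd derivatives of the two functions agree, (P1) shows by induction that the even ones agree too. If all odd derivatives are opposite, the same argument applies to $\tilde u(-z)$, which has the same $t_n$ and $s_n$. It remains to exclude every other case.

Suppose, then, that neither alternative holds. Let $m$ be the least odd index with $\tilde u_m\ne u_m$, and let $l$ be the least odd index with $\tilde u_l\ne-u_l$. Both are at least $3$. Reflecting $\tilde u$ exchanges $l$ and $m$, so we may assume $l\le m$. The odd derivatives of order below $l$ vanish for both branes, and those of order below $m$ agree. Moreover,
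\begin{equation}
\tilde u_l\tilde u_m\ne u_lu_m .
\label{neq}
\end{equation}
For $l<m$, this holds because $\tilde u_l=u_l\ne0$ and $\tilde u_m\ne u_m$. For $l=m$, it holds because $\tilde u_l\ne\pm u_l$.

Consider first the tensor coefficients $t_n$ with $2n\le l+m-2$. Their weight is even. A monomial containing an odd derivative of order at least $m$ must therefore contain a second odd derivative, of order at most $l-2$. Such a monomial vanishes for both branes. All other monomials involve only odd derivatives that agree. Induction with (P1) gives
\begin{equation}
\tilde u_{2n}=u_{2n}\qquad\text{for }2n\le l+m-2 .
\label{even}
\end{equation}

Consider now the scalar coefficient $s_n$ with $2n=l+m-2$. By (P2), $s_n/u_2$ has weight $(l-2)+(m-2)$. All the even variables in it agree, by Eq.~\eqref{even}, and so do the odd $\eta_i$ with $i<m-2$. A monomial can thus differ between the two branes only if it contains an odd $\eta_i$ with $i\ge m-2$.

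Such a monomial has a second odd factor $\eta_j$, and it vanishes for both branes unless $j\ge l-2$. These two factors then exhaust the weight. The only monomial left is $\eta_{l-2}\eta_{m-2}$, and (P3) gives
\begin{equation}
\tilde s_n-s_n=-\frac{\gamma}{4^{n-1}u_2}\left[\binom{l+m-4}{l-2}+1\right]\left(\tilde u_l\tilde u_m-u_lu_m\right),
\end{equation}
where $\gamma=1$ for $l<m$ and $\gamma=1/2$ for $l=m$. By Eq.~\eqref{neq} this is non-zero, a contradiction. The first statement is proved.

For the second statement, Eq.~\eqref{yuk} shows that potentials which agree on an interval agree for all $r>0$. Eq.~\eqref{short} then gives equal $G_5$, $t_n$ and $s_n$. Analytic functions on the line with the same Taylor series coincide, so $\tilde u(z)=u(\pm z)$. Finally, Eq.~\eqref{lag} gives $\phi(z)$ up to a sign and a constant, and it gives $V$ along the kink. This completes the proof.

\medskip
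The reconstruction is explicit when $u_3\ne0$. Eq.~\eqref{low} gives
\begin{equation}
u_2=s_1,\qquad u_3^2=\frac83s_1a_2-3s_1^3,\qquad u_4=\frac{16}{3}t_2+\frac32s_1^2,
\end{equation}
and the sign of $u_3$ is a choice of orientation. For each $n\ge3$, Eq.~\eqref{an} then gives $u_{2n-1}$, and $t_n$ gives $u_{2n}$. Each order of the expansion yields two new derivatives of the warp factor.

For reflection-symmetric branes, the Newtonian potential alone suffices. By (P1) and (P2), the coefficient of $u_{2n}$ in $2t_n-s_n$ is $2\cdot4^{-n}$. It never vanishes, so the even derivatives are fixed one at a time. Hence $\Phi(r)$ on any interval determines an analytic symmetric brane among all analytic symmetric branes.

\section{Discussion}
\label{S7}

The first coefficients have a direct meaning in the bulk Lagrangian. Let $\phi_0=\phi(0)$. Eq.~\eqref{bg} gives $\phi''(0)=V_\phi(\phi_0)$, and therefore $u_3^2=\frac43\kappa^2u_2V_\phi(\phi_0)^2$. Combining this with Eqs.~\eqref{lag} and \eqref{low}, we obtain
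\begin{equation}
s_1=\frac43t_1=\frac{2\kappa^2}{3}V(\phi_0)>0,\qquad \frac43t_2-s_2-\frac98s_1^2=\frac{\kappa^2}{2}V_\phi(\phi_0)^2\ge0 .
\end{equation}
These relations contain no adjustable parameter, and a violation of either would exclude the whole class of models. The second quantity vanishes for every symmetric brane and equals $1$ for the hybrid branes with $p\ge3$. It allows an observer on the brane to detect an asymmetry between the two sides.

Without symmetry, both expansions are needed. Choose the odd derivatives $u_3,u_5,\dots$ arbitrarily. The even ones can then be adjusted, order by order, so that the coefficients $2t_n-s_n$ equal those of a given brane. The same is true of the coefficients $t_n$. By Borel's lemma, the resulting Taylor series belongs to a smooth function obeying Eq.~\eqref{class}. For the gravitons, Sec.~\ref{S5} shows that the degeneracy can even be exact, at all distances and among analytic branes. We have not decided whether the exact function $\Phi(r)$ alone determines an asymmetric analytic brane.

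Our results concern linearized gravity, a single canonical scalar, and matter located at the maximum of the warp factor. Analyticity is used only to pass from the Taylor series to the whole bulk, and it holds for all the models of Ref.~\cite{VA}. The theorem assumes exact data. It gives no error estimate for a reconstruction from measurements of finite precision.

\section{Conclusions and Perspectives}
\label{S8}

In this work, we studied how much of a thick braneworld is encoded in the gravitational field on the brane. We obtained the two static potentials, with the graviton and scalar towers included, and their singular short-distance terms to all orders. We proved that they determine every analytic single-field thick brane, together with its scalar potential, up to reflections and a shift of the field. The selection of models proposed in Ref.~\cite{VA} is therefore always possible in principle. It does require the scalar modes, since inequivalent branes can share the same graviton correction.

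For the asymmetric hybrid brane and the compact brane, the leading corrections were given in closed form. Both are non-trivial, and the parameters $p$ and $\lambda$ can be read from them.

It would be interesting to remove the analyticity assumption and to quantify the stability of the reconstruction. Walls with several scalar fields, such as the Bloch brane, are another natural extension. There the question is which features of the field-space trajectory remain visible from the brane.

\end{document}
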